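\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[most]{tcolorbox}

\def\ucr#1{{\text{\rm cr}(#1)}}
\def\floor#1{{\lfloor{#1}\rfloor}}
\def\real{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ss{{\mathcal S}}
\def\xx{{\mathcal X}}
\def\hh{{\mathcal H}}
\DeclareMathOperator{\ord}{ord}

\tcbset{before skip=14pt,after skip=14pt}
\newtcolorbox{defbox}[1]{colback=gray!4,colframe=gray!50,colbacktitle=gray!22,coltitle=black!85,boxrule=0.6pt,arc=2pt,left=8pt,right=8pt,top=5pt,bottom=5pt,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Book crossing numbers in every dimension]{The higher-dimensional Harary--Hill conjecture for two-page drawings, and an extension to books with any number of pages}
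\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubard, Ndiaye and Sol\'e-Pi recently proposed an analogue of the Harary--Hill conjecture for simplicial complexes. It predicts that a drawing in $S^{2d}$ of the complete $d$-dimensional complex on $n$ vertices has at least $\binom{\lfloor n/2\rfloor}{d+1}\binom{\lfloor (n-1)/2\rfloor}{d+1}$ crossings. We prove this bound, which is sharp, for two-page drawings, for all $n$ and $d$. We do not settle the conjecture for arbitrary drawings. Our bound is a special case of an exact formula for the $k$-page crossing number of the complete $d$-complex, valid for all $n$, $d$ and $k$, where the pages are copies of a cyclic polytope. Equivalently, we find the least number of monochromatic interlacing pairs in a $k$-colouring of the $(d+1)$-subsets of an $n$-cycle. The proof adapts the polynomial method behind the recent solution of the Harary--Hill conjecture. The planar part of that method is replaced by a sum of squares argument that works in every dimension.
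\end{abstract}

\subjclass[2020]{05C10, 05C65, 05E45, 52B05}
\keywords{crossing number, simplicial complex, Harary--Hill conjecture, book drawing, cyclic polytope, polynomial method}

\maketitle

\section{Introduction}\label{sec:intro}

The {\em complete $d$-complex} $K_n^d$ is the simplicial complex whose faces are the subsets of $[n]:=\{1,\ldots,n\}$ with at most $d+1$ elements. In particular $K_n^1$ is the complete graph $K_n$. A {\em drawing} of $K_n^d$ in a space $Y$ is a continuous map from $K_n^d$ to $Y$, and a {\em crossing} is an unordered pair of vertex-disjoint $d$-faces whose images meet.

One may prefer to count crossing points in a drawing in general position. This makes no difference to our results: such a count is at least the number of crossing pairs, and in the optimal drawings described below each crossing pair meets in exactly one point.

\subsection{The conjecture and the purpose of this paper}\label{sub:purpose}

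Harary and Hill~\cite{HH} conjectured that the crossing number of $K_n$ is $\binom{\floor{n/2}}{2}\binom{\floor{(n-1)/2}}{2}$, and OpenAI~\cite{openai} has recently proved it. Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS} proposed to extend the problem to simplicial complexes, and identified the number that should replace Hill's. We state their proposal in the following form.

\begin{conjecture}[Higher-dimensional Harary--Hill conjecture]\label{con:hns}
Let $d\ge 1$ and $n\ge 2d+2$. The minimum number of crossings in a drawing of $K_n^d$ in the sphere $S^{2d}$ is
$$
Z(n,d):=\binom{\floor{n/2}}{d+1}\binom{\floor{(n-1)/2}}{d+1}.
$$
\end{conjecture}

The idea in~\cite{openai}, explained at length by Salazar~\cite{Salazar}, is to evaluate polynomials at ordered pairs of crossing edges and then count dimensions. The hard step is to show that no nonzero polynomial vanishes at all these pairs. That step rests on the fact that, near a vertex, a drawing of a graph is just a cyclic order. For $d\ge 2$ one sees instead a complex embedded in $S^{2d-1}$, with many linked spheres, and the argument breaks down.

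Our purpose is to carry the idea to all dimensions for {\em book drawings}. For graphs, two-page book drawings were the first class for which the Harary--Hill conjecture was established~\cite{2page}.

\subsection{Our main result}\label{sub:ourmain}

A book drawing of a graph can be described as follows. Glue $k$ copies of a convex $n$-gon along their boundaries, and draw each edge in one of the copies. In higher dimensions the polygon becomes the cyclic polytope $C$ with $n$ vertices in $\real^{2d}$, whose boundary $\partial C$ contains a natural copy of $K_n^{d-1}$.

The {\em book with $k$ pages} consists of $k$ copies of $C$, the {\em pages}, glued along the {\em spine} $\partial C$. A {\em $k$-page drawing} of $K_n^d$ is a drawing in this book that is the natural inclusion on $K_n^{d-1}$ and maps each $d$-face into a single page. The $d$-faces need not be drawn straight. We let $\nu_k(K_n^d)$ be the least number of crossings in a $k$-page drawing of $K_n^d$.

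\begin{theorem}\label{thm:main}
Let $d\ge1$, $k\ge 1$ and $n\ge 2d+2$. Then
$$
\nu_k(K_n^d)=Z_k(n,d):=\frac{1}{d+1}\sum_{\delta=d+1}^{n-d-1}\max\{n-k\delta,\,0\}\binom{\delta-1}{d}\binom{n-\delta-1}{d}.
$$
\end{theorem}

The book with two pages is a sphere $S^{2d}$, and the sum that defines $Z_2(n,d)$ telescopes. This gives the following.

\begin{corollary}[Conjecture~\ref{con:hns} for two-page drawings]\label{cor:two}
Let $d\ge1$ and $n\ge 2d+2$. Every two-page drawing of $K_n^d$ has at least $Z(n,d)$ crossings, and some two-page drawing has exactly $Z(n,d)$.
\end{corollary}

Thus the problem for books is solved completely, but we fall short of Conjecture~\ref{con:hns} itself: our proof says nothing about drawings in which a $d$-face passes from one page to the other. Table~\ref{tab:values} lists some values for $d=2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrrrr}
$n$ & 7 & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
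$\nu_2(K_n^2)$ & 1 & 4 & 16 & 40 & 100 & 200 & 400\\
$\nu_3(K_n^2)$ & 0 & 0 & 0 & 5 & 14 & 28 & 76\\
$\nu_4(K_n^2)$ & 0 & 0 & 0 & 0 & 0 & 0 & 12
\end{tabular}
\medskip
\caption{Book crossing numbers of complete $2$-complexes.}
\label{tab:values}
\end{table}

\subsection{Background}\label{sub:background}

\subsubsection{Crossing numbers of complexes}
The theorem of van Kampen and Flores (see~\cite{Matousek}) gives the case $n=2d+3$ of Conjecture~\ref{con:hns}. Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS} obtain the upper bound $Z(n,d)$ from a geodesic drawing. They also show that this drawing would be optimal among geodesic drawings if a conjecture of Eckhoff, Linhart and Welzl on levels in arrangements holds. For $d=1$ this connection is due to Wagner~\cite{Wagner}, and the relevant case of that conjecture was proved by Streltsova and Wagner~\cite{SW}.

\subsubsection{Book drawings of graphs}
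Bla\v zek and Koman~\cite{BK} introduced $k$-page drawings of $K_n$ with few crossings. Their construction was developed in~\cite{DDS,SSSV}, and de Klerk, Pasechnik and Salazar~\cite{dKPS} computed its number of crossings, which is $Z_k(n,1)$, and conjectured that it is optimal. \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos and Salazar~\cite{2page} proved this for $k=2$. \'Abrego, Dandurand, Fern\'andez-Merchant, Lagoda and Sapozhnikov~\cite{ADFLS} proved it for $2k<n\le 3k$, by adding up a linear inequality over the pages, a plan that we also follow. Our proof is the same for all $d$, and so it covers graphs too, but our concern here is with $d\ge 2$.

\subsubsection{Interlacing sets}
As we recall in Section~\ref{sub:interlace}, crossings in books are governed by the way in which subsets of a cycle interlace. Oppermann and Thomas~\cite{OT} determined the largest families with no interlacing pair, and related them to triangulations of cyclic polytopes. Litjens, Polak, Sevenster and Vena~\cite{LPSV} determined the number of colours needed to avoid monochromatic interlacing pairs. In our language, they showed that $\nu_k(K_n^d)=0$ exactly when $n\le k(d+1)$. Theorem~\ref{thm:main} gives the exact answer when there are fewer colours.

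\subsubsection{Where the tools come from}
The evaluation of symmetric polynomials at ordered crossing pairs, the dimension count, and the use of a sum of squares to force vanishing all come from~\cite{openai} and from the accounts of Salazar~\cite{Salazar} and Balko~\cite{Balko}. The latter also keeps only one ordering of each crossing, as we do. Schaefer and \v Stefankovi\v c~\cite{SS} extend the same method in another direction, to the independent odd crossing number.

Our Lemma~\ref{lem:grid} is classical Newton interpolation (see~\cite{GS}). Proving independence by finding a place where one term dominates is a standard device in tropical geometry (see for instance~\cite{JP}). The new ingredient is Proposition~\ref{pro:nonvanishing}.

\section{Our main result}\label{sec:main}

In this section we restate Theorem~\ref{thm:main} as a colouring problem, prove the upper bound, and derive the lower bound from an inequality about a single page.

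\begin{defbox}{Conventions for the rest of this paper}
We fix $d\ge1$ and $n\ge 2d+2$, and we let $r:=d+1$. The vertices $1,\ldots,n$ are placed clockwise on a circle, at unit distance along it from one another. A {\em simplex} is a subset of $[n]$ with exactly $r$ elements.
\end{defbox}

\subsection{Interlacing simplices}\label{sub:interlace}

\begin{defbox}{Interlacing}
Two simplices {\em interlace} if they are disjoint and their vertices alternate around the circle. For a set $\hh$ of simplices, $\ucr{\hh}$ is the number of unordered interlacing pairs of members of $\hh$.
\end{defbox}

We label the vertices of $C$ in their order along the moment curve in $\real^{2d}$. Any $2d+1$ of them are affinely independent. The convex hulls of two disjoint simplices meet if and only if the simplices interlace, and in that case they meet transversally in a single point, interior to both~\cite{Breen}.

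\begin{observation}\label{obs:colour}
The number $\nu_k(K_n^d)$ is the minimum of $\ucr{\hh_1}+\cdots+\ucr{\hh_k}$ over all partitions of the set of simplices into $k$ (possibly empty) parts $\hh_1,\ldots,\hh_k$.
\end{observation}

\begin{proof}
Given a partition, draw the members of $\hh_i$ straight in page $i$. The common point of two interlacing simplices is not in $\partial C$, because a supporting hyperplane through it would contain all their $2d+2$ vertices. Therefore the crossings of this drawing are exactly the interlacing pairs that lie in the same part.

Conversely, take any $k$-page drawing, and let $\hh_i$ consist of the simplices assigned to page $i$. Suppose that $\sigma,\tau\in\hh_i$ interlace. Their boundaries are disjoint $(d-1)$-spheres in $\partial C$. The linking number of these spheres is the intersection number of any two discs that they bound in the ball $C$. The straight discs show that this number is $\pm1$, and so the images of $\sigma$ and $\tau$ meet.
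\end{proof}

\subsection{The shift of an interlacing pair}\label{sub:shift}

\begin{defbox}{The shift $\delta(\sigma,\tau)$ and the numbers $N(\delta)$}
Let $\sigma$ and $\tau$ interlace. Move each vertex of $\sigma$ clockwise until it first reaches a vertex of $\tau$. The {\em shift} $\delta(\sigma,\tau)$ is the total distance travelled by the $r$ vertices.

\medskip
We let $N(\delta)$ be the number of {\em ordered} interlacing pairs with shift $\delta$.
\end{defbox}

For example, if $n=9$, $\sigma=\{1,4,7\}$ and $\tau=\{2,6,8\}$, then $\delta(\sigma,\tau)=1+2+1=4$ and $\delta(\tau,\sigma)=2+1+2=5$. In general $\delta(\sigma,\tau)+\delta(\tau,\sigma)=n$, and every shift lies between $r$ and $n-r$.

\begin{lemma}\label{lem:count}
If $r\le\delta\le n-r$, then $N(\delta)=\frac nr\binom{\delta-1}{r-1}\binom{n-\delta-1}{r-1}$. Consequently
\begin{equation}\label{eq:Z}
Z_k(n,d)=\sum_{\delta\le n/k}\frac{n-k\delta}{n}\,N(\delta).
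\end{equation}
\end{lemma}

\begin{proof}
Mark one of the $r$ vertices of $\sigma$ and walk once around the circle from it. We alternately take steps from $\sigma$ to $\tau$, of lengths $a_1,\ldots,a_r$, and steps from $\tau$ to $\sigma$, of lengths $b_1,\ldots,b_r$. These are positive integers with $\sum a_c=\delta$ and $\sum b_c=n-\delta$. Every choice of a starting vertex and of such lengths arises exactly once. Hence $rN(\delta)=n\binom{\delta-1}{r-1}\binom{n-\delta-1}{r-1}$.
\end{proof}

Shifts also explain the optimal drawings. For $d=1$ the next construction is that of Bla\v zek and Koman.

\begin{lemma}\label{lem:upper}
$\nu_k(K_n^d)\le Z_k(n,d)$.
\end{lemma}

\begin{proof}
Define the {\em class} of a simplex as the sum of its vertices modulo $n$. If $\sigma$ and $\tau$ interlace, then the class of $\tau$ is the class of $\sigma$ plus $\delta(\sigma,\tau)$. In particular the two classes are different.

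Let $q=\floor{n/k}$. Cut $\mathbb Z/n\mathbb Z$ into $k$ arcs of sizes $p_1,\ldots,p_k\in\{q,q+1\}$, and translate all the arcs by the same uniformly random residue. Put a simplex in $\hh_i$ if its class lies in arc $i$.

An interlacing pair in $\hh_i$ has exactly one ordering $(\sigma,\tau)$ in which the class of $\sigma$ precedes the class of $\tau$ within arc $i$. A fixed ordered pair with shift $\delta$ is in this situation with probability $\max\{p_i-\delta,0\}/n$. The sum of these probabilities over $i$ is $(n-k\delta)/n$ if $\delta\le q$, and it is $0$ otherwise. By~\eqref{eq:Z}, the expected value of $\sum_i\ucr{\hh_i}$ is $Z_k(n,d)$, and the lemma follows from Observation~\ref{obs:colour}.
\end{proof}

\subsection{The Page Inequality}\label{sub:page}

\begin{defbox}{The weight of a simplex}
For an integer $q\ge0$, the {\em weight} $w_q(\sigma)$ of a simplex $\sigma$ is the number of simplices $\tau$ that interlace $\sigma$ and satisfy $\delta(\sigma,\tau)\le q$.
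\end{defbox}

Adding over all simplices gives
\begin{equation}\label{eq:total}
\sum_\sigma w_q(\sigma)=\sum_{\delta\le q}N(\delta).
\end{equation}

\begin{theorem}[Page Inequality]\label{thm:page}
For every set $\hh$ of simplices and every integer $q\ge 0$,
$$
\ucr{\hh}\ \ge\ \sum_{\sigma\in\hh}w_q(\sigma)\ -\ \sum_{\delta\le q}\frac{\delta}{n}\,N(\delta).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:page}]
Let $\hh_1,\ldots,\hh_k$ be a partition of the simplices, and let $q=\floor{n/k}$. We add the Page Inequality over the $k$ parts. By~\eqref{eq:total} and~\eqref{eq:Z},
$$
\sum_{i=1}^k\ucr{\hh_i}\ \ge\ \sum_{\delta\le q}N(\delta)-k\sum_{\delta\le q}\frac\delta nN(\delta)\ =\ Z_k(n,d).
$$
Observation~\ref{obs:colour} and Lemma~\ref{lem:upper} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Let $f(\delta)=\binom{\delta}{r}\binom{n-1-\delta}{r}$. For $r\le\delta\le n-r$ we have
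\begin{align*}
f(\delta)-f(\delta-1)&=\binom{\delta-1}{r-1}\binom{n-\delta-1}{r-1}\,\frac{\delta(n-\delta-r)-(\delta-r)(n-\delta)}{r^2}\\
&=\frac{n-2\delta}{n}\,N(\delta).
\end{align*}
Since $f(r-1)=0$, equation~\eqref{eq:Z} gives $Z_2(n,d)=f(\floor{n/2})=Z(n,d)$.
\end{proof}

It remains to prove Theorem~\ref{thm:page}.

\section{An overview of the proof (optional)}\label{sec:overview}

Nothing in the later sections depends on this one.

\subsection{The dimension count}
To each simplex $\sigma$ we attach a point $z_\sigma$ with $r$ coordinates. A polynomial $P(x,y)$ in $2r$ variables can then be evaluated at an ordered pair of simplices. We work in a space $\ss$ of such polynomials, and we impose two kinds of linear conditions.

For each simplex $\sigma$ outside $\hh$ we ask that $P(z_\sigma,z_\tau)=0$ for all $\tau$ that interlace $\sigma$. There may be many such $\tau$, but they form a grid, and $P$ has small degree in $y$. As a result this costs at most $w_q(\sigma)$ conditions. For each interlacing pair inside $\hh$ we ask that $P$ vanish at one of its two orderings, which costs one condition.

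If $P$ satisfies all these conditions, then $P(z_\sigma,z_\tau)P(z_\tau,z_\sigma)=0$ for {\em every} interlacing pair. We will show that this forces $P=0$. So the number of conditions is at least $\dim\ss$, and this is the Page Inequality.

\subsection{Why rational functions?}
In~\cite{openai,Salazar} the vertices are represented by distinct real numbers. Here vertex $i$ is represented by $T^i$, and we think of $T$ as huge. Each simplex then has its own scale. At the scale of a well chosen simplex $\sigma$, only a few terms of $P$ survive as $T\to\infty$, and they make one coefficient of $P(z_\sigma,x)P(x,z_\sigma)$ a positive sum of squares. That coefficient would be zero if the product vanished on the grid of $\sigma$.

This argument never descends to the link of a vertex, which is why the dimension plays no role in it.

\section{Reducing the Page Inequality to two propositions}\label{sec:reduction}

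\subsection{The points and the space $\ss$}\label{sub:objects}

We work over the field $\KK=\real(T)$ of rational functions, and we let $t_i:=T^i$ for every positive integer $i$. We write $\NN=\{0,1,2,\ldots\}$. For $\alpha\in\NN^r$ we write $|\alpha|=\alpha_1+\cdots+\alpha_r$ and $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$, and $\alpha\le\beta$ means that $\alpha_c\le\beta_c$ for every $c$. The degree of a polynomial is its total degree.

\begin{defbox}{The points $z_\sigma$ and the functions $\lambda_i$}
Let $\sigma$ be any set of $r$ positive integers. The point $z_\sigma=(z_1,\ldots,z_r)\in\KK^r$ is defined by
$$
\prod_{s\in\sigma}(X+t_s)=z_1+z_2X+\cdots+z_rX^{r-1}+X^r.
$$
For a positive integer $i$ we let
$$
\lambda_i(x)=(-t_i)^r+\sum_{c=1}^r(-t_i)^{c-1}x_c.
$$
\end{defbox}

Substituting $X=-t_i$ gives $\lambda_i(z_\sigma)=\prod_{s\in\sigma}(t_s-t_i)$. Therefore
\begin{equation}\label{eq:lambda}
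\lambda_i(z_\sigma)=0\quad\text{if and only if}\quad i\in\sigma.
\end{equation}

From now on the integer $q\ge0$ is fixed.

\begin{defbox}{The space $\ss$}
We let $\ss$ be the $\KK$-vector space spanned by the monomials $x^\alpha y^\beta$, with $\alpha,\beta\in\NN^r$, such that
$$
|\alpha|+|\beta|\le n-2r\qquad\text{and}\qquad|\beta|\le q-r.
$$
\end{defbox}

\subsection{The reduction}\label{sub:reduction}

\begin{lemma}\label{lem:dim}
$\displaystyle\dim\ss=\sum_{\delta\le q}\frac{n-\delta}{n}\,N(\delta)$.
\end{lemma}

\begin{proposition}\label{pro:cheap}
For every simplex $\sigma$, the polynomials $P\in\ss$ such that $P(z_\sigma,z_\tau)=0$ for all $\tau$ that interlace $\sigma$ form a subspace of codimension at most $w_q(\sigma)$ in $\ss$.
\end{proposition}

\begin{proposition}\label{pro:nonvanishing}
Let $P(x,y)$ be a nonzero polynomial over $\KK$ in $2r$ variables, of degree at most $n-2r$. Then there are interlacing simplices $\sigma$ and $\tau$ such that
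$$
P(z_\sigma,z_\tau)\ne0\qquad\text{and}\qquad P(z_\tau,z_\sigma)\ne0.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:page}, assuming Propositions~\ref{pro:cheap} and~\ref{pro:nonvanishing}]
Let $\ss_\hh$ be the space of all $P\in\ss$ such that $P(z_\sigma,z_\tau)=0$ whenever $\sigma\notin\hh$ and $\tau$ interlaces $\sigma$. By Proposition~\ref{pro:cheap},
$$
\dim\ss_\hh\ge\dim\ss-\sum_{\sigma\notin\hh}w_q(\sigma).
$$
Choose one ordering of each interlacing pair of members of $\hh$, and let $\xx$ be the set of these ordered pairs. Thus $|\xx|=\ucr{\hh}$. Consider the evaluation map
$$
E:\ss_\hh\to\KK^{\xx},\qquad E(P)=\big(P(z_\sigma,z_\tau)\big)_{(\sigma,\tau)\in\xx}.
$$

We claim that $E$ is injective. Suppose that $E(P)=0$, and let $\sigma$ and $\tau$ be any two interlacing simplices. If both belong to $\hh$, then one of their orderings is in $\xx$, and $P$ vanishes there. If one of them, say $\sigma$, does not belong to $\hh$, then $P(z_\sigma,z_\tau)=0$ because $P\in\ss_\hh$. Hence Proposition~\ref{pro:nonvanishing} implies that $P=0$.

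It follows that $\ucr{\hh}\ge\dim\ss_\hh$. Using Lemma~\ref{lem:dim} and~\eqref{eq:total} we obtain
\begin{align*}
\ucr{\hh}&\ge\sum_{\delta\le q}\frac{n-\delta}{n}N(\delta)-\sum_{\delta\le q}N(\delta)+\sum_{\sigma\in\hh}w_q(\sigma)\\
&=\sum_{\sigma\in\hh}w_q(\sigma)-\sum_{\delta\le q}\frac\delta nN(\delta).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
We sort the monomials $x^\alpha y^\beta$ of $\ss$ by the number $\delta=|\beta|+r$, which ranges from $r$ to $\min\{q,n-r\}$. For a given $\delta$ there are $\binom{\delta-1}{r-1}$ choices of $\beta$. The condition on $\alpha$ is $|\alpha|\le n-r-\delta$, and so there are $\binom{n-\delta}{r}=\frac{n-\delta}{r}\binom{n-\delta-1}{r-1}$ choices of $\alpha$. By Lemma~\ref{lem:count} the product of these two numbers is $\frac{n-\delta}{n}N(\delta)$.
\end{proof}

\section{Proof of Proposition~\ref{pro:cheap}}\label{sec:cheap}

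\subsection{Interpolation on a grid}\label{sub:grid}

\begin{defbox}{Grids and their Newton polynomials}
Let $I_1,\ldots,I_r$ be pairwise disjoint, nonempty, finite lists of distinct positive integers, say $I_c=(i_{c,1},\ldots,i_{c,g_c})$. Their {\em box} is
$$
B=\{\nu\in\NN^r:\nu_c<g_c\text{ for every }c\}.
$$
For $\nu\in B$ we let
$$
\tau_\nu=\{i_{1,\nu_1+1},\ldots,i_{r,\nu_r+1}\}\qquad\text{and}\qquad L_\nu=\prod_{c=1}^r\ \prod_{\ell=1}^{\nu_c}\lambda_{i_{c,\ell}}.
$$
The {\em grid} of $I_1,\ldots,I_r$ is the set of points $z_{\tau_\nu}$ with $\nu\in B$.
\end{defbox}

The sets $\tau_\nu$ are exactly the sets that contain one element from each list, and $L_\nu$ is a polynomial of degree $|\nu|$ in $r$ variables.

\begin{lemma}\label{lem:grid}
With this notation the following hold.
\begin{itemize}
\item[(i)] The restrictions to the grid of the polynomials $L_\nu$, $\nu\in B$, are linearly independent.
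\item[(ii)] Every polynomial of degree at most $D$ in $r$ variables agrees on the grid with a linear combination of the $L_\nu$ with $\nu\in B$ and $|\nu|\le D$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend each list to an infinite sequence of positive integers, in such a way that all the entries of the $r$ sequences are distinct. The same formulas now define $\tau_\nu$ and $L_\nu$ for all $\nu\in\NN^r$. By~\eqref{eq:lambda},
$$
L_\nu(z_{\tau_\mu})\ne0\quad\text{if and only if}\quad\nu\le\mu.
$$
So for any finite set $A\subseteq\NN^r$, listed in order of increasing $|\nu|$, the matrix $\big(L_\nu(z_{\tau_\mu})\big)_{\nu,\mu\in A}$ is triangular with nonzero diagonal. Taking $A=B$ proves (i).

Taking $A=\{\nu:|\nu|\le D\}$ shows that the $L_\nu$ with $|\nu|\le D$ are linearly independent. There are as many of them as there are monomials of degree at most $D$, and so they form a basis of the polynomials of degree at most $D$. If $\nu\notin B$, then $\nu\le\mu$ fails for every $\mu\in B$, and so $L_\nu$ vanishes on the grid. This proves (ii).
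\end{proof}

\subsection{The grid of a simplex}

\begin{proof}[Proof of Proposition~\ref{pro:cheap}]
The vertices of $\sigma$ cut the circle into $r$ open arcs. Let $I_1,\ldots,I_r$ be the lists of the vertices in these arcs, each in clockwise order. A simplex interlaces $\sigma$ exactly when it has one vertex in each list. If some list is empty there is nothing to prove.

Otherwise the simplices that interlace $\sigma$ are the $\tau_\nu$ with $\nu\in B$, and $\delta(\sigma,\tau_\nu)=|\nu|+r$. Hence $w_q(\sigma)$ is the number of $\nu\in B$ with $|\nu|\le q-r$.

For $P\in\ss$ the polynomial $P(z_\sigma,y)$ has degree at most $q-r$. By Lemma~\ref{lem:grid}(ii), its restriction to the grid lies in the span of $w_q(\sigma)$ functions that do not depend on $P$. So the linear map that sends $P$ to this restriction has rank at most $w_q(\sigma)$. Its kernel is the subspace in the statement.
\end{proof}

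\section{Proof of Proposition~\ref{pro:nonvanishing}}\label{sec:nonvanishing}

In Section~\ref{sub:limits} we set up the passage to the limit $T\to\infty$. In Section~\ref{sub:scale} we attach a simplex to each exponent vector, and show what vanishing on a grid means at the scale of that simplex. In Section~\ref{sub:finish} we choose the right exponent vector for $P$.

\subsection{Orders and limits}\label{sub:limits}

\begin{defbox}{Bounded elements and bounded polynomials}
The {\em order} $\ord a$ of a nonzero $a\in\KK$ is the degree of its numerator minus the degree of its denominator. We let $\ord0=-\infty$.

\medskip
We say that $a$ is {\em bounded} if $\ord a\le0$. In this case $\lim a\in\real$ denotes the limit of $a$ as $T\to\infty$. A polynomial or a matrix over $\KK$ is {\em bounded} if all its coefficients are bounded, and its limit is taken coefficient by coefficient.
\end{defbox}

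The bounded elements form a ring, and $\lim$ is a ring homomorphism. We have $\lim a=0$ exactly when $\ord a<0$. If $a$ is bounded and $\lim a\ne 0$, then $1/a$ is bounded.

For $z\in\KK^r$ and variables $u=(u_1,\ldots,u_r)$ we write $z*u=(z_1u_1,\ldots,z_ru_r)$.

\subsection{The simplex of an exponent vector}\label{sub:scale}

\begin{defbox}{The simplex $\sigma(\gamma)$ and its gaps}
Let $\gamma\in\NN^r$ with $|\gamma|\le n-2r$. For $c=0,1,\ldots,r$ we let
$$
s_c(\gamma)=\gamma_1+\cdots+\gamma_c+2c,
$$
and we let $\sigma(\gamma)=\{s_1(\gamma),\ldots,s_r(\gamma)\}$. For $c=1,\ldots,r$, the {\em gap} $I_c(\gamma)$ is the increasing list of the integers strictly between $s_{c-1}(\gamma)$ and $s_c(\gamma)$.
\end{defbox}

Since $s_r(\gamma)=|\gamma|+2r\le n$, the set $\sigma(\gamma)$ is a simplex. This is the only place where the degree bound in Proposition~\ref{pro:nonvanishing} is used. The gap $I_c(\gamma)$ has $\gamma_c+1$ elements, and so the box of the gaps is $\{\nu:\nu\le\gamma\}$. Every set with one element in each gap is a simplex that interlaces $\sigma(\gamma)$.

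Write $s_c=s_c(\gamma)$ and $z=z_{\sigma(\gamma)}$. The coordinate $z_c$ is the sum of all products of $r-c+1$ of the elements $t_{s_1},\ldots,t_{s_r}$. Therefore $z_c\ne 0$ and
\begin{equation}\label{eq:ordz}
\ord z_c=s_c+s_{c+1}+\cdots+s_r.
\end{equation}

For example, let $r=2$ and $\gamma=(1,0)$. Then $\sigma(\gamma)=\{3,5\}$, the gaps are $(1,2)$ and $(4)$, and $z=(T^8,\,T^3+T^5)$. We have
\begin{align*}
\lambda_2(z*u)&=T^8u_1-(T^5+T^7)u_2+T^4,\\
\lambda_4(z*u)&=T^8u_1-(T^7+T^9)u_2+T^8.
\end{align*}
The variable $u_1$ dominates for the vertex in the first gap, and $u_2$ dominates for the vertex in the second gap. The next proof shows that this always happens.

\begin{lemma}\label{lem:limit}
Let $\gamma\in\NN^r$ with $|\gamma|\le n-2r$, and let $z=z_{\sigma(\gamma)}$. Let $Q(x)$ be a polynomial over $\KK$ that vanishes on the grid of $I_1(\gamma),\ldots,I_r(\gamma)$, and suppose that $\widetilde Q(u):=Q(z*u)$ is bounded. Then the coefficient of $u^\gamma$ in $\lim\widetilde Q$ is zero.
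\end{lemma}

\begin{proof}
We write $s_c=s_c(\gamma)$ and $I_c(\gamma)=(i_{c,1},\ldots,i_{c,\gamma_c+1})$.

\medskip
\noindent{\sc Step 1}.\enspace{\em If $i\in I_c(\gamma)$, then $\widetilde\lambda_i(u):=\lambda_i(z*u)/\big((-t_i)^{c-1}z_c\big)$ is bounded, and $\lim\widetilde\lambda_i=u_c$.}
\medskip

For $j=1,\ldots,r$ let $m_j$ be the order of the coefficient of $u_j$ in $\lambda_i(z*u)$, and let $m_{r+1}$ be the order of the constant term. By~\eqref{eq:ordz} we have $m_j=(j-1)i+s_j+\cdots+s_r$ for $j\le r$, and $m_{r+1}=ri$. Thus $m_{j+1}-m_j=i-s_j$ for $j=1,\ldots,r$. Since $s_{c-1}<i<s_c$, this difference is positive for $j<c$ and negative for $j\ge c$. So $m_c$ is strictly larger than every other $m_j$, and Step 1 follows.

\medskip
\noindent{\sc Step 2}.\enspace{\em A basis whose limit is the monomial basis.}
\medskip

For $c\in\{1,\ldots,r\}$ and $a\in\NN$ we let
$$
M_{c,a}=
\begin{cases}
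\widetilde\lambda_{i_{c,1}}\cdots\widetilde\lambda_{i_{c,a}}&\text{if }a\le\gamma_c+1,\\
M_{c,\gamma_c+1}\cdot u_c^{\,a-\gamma_c-1}&\text{if }a>\gamma_c+1.
\end{cases}
$$
For $\nu\in\NN^r$ we let $M_\nu=M_{1,\nu_1}\cdots M_{r,\nu_r}$. This polynomial has degree $|\nu|$. By Step 1 it is bounded, and $\lim M_\nu=u^\nu$.

Fix an integer $D$ that is at least $|\gamma|$ and at least the degree of $\widetilde Q$. The square matrix that expresses the $M_\nu$ with $|\nu|\le D$ in terms of the monomials $u^\nu$ with $|\nu|\le D$ is bounded, and its limit is the identity matrix. Its determinant has limit $1$, and so by Cramer's rule it has a bounded inverse. Therefore
$$
\widetilde Q=\sum_{|\nu|\le D}b_\nu M_\nu
$$
for some bounded $b_\nu\in\KK$. Taking limits, we see that the coefficient of $u^\gamma$ in $\lim\widetilde Q$ is $\lim b_\gamma$.

\medskip
\noindent{\sc Step 3}.\enspace{\em We have $b_\gamma=0$.}
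\medskip

All the $z_c$ are nonzero, and so we may undo the substitution $x=z*u$. If $\nu\le\gamma$, then $M_\nu$ becomes a nonzero scalar multiple of the Newton polynomial $L_\nu$ of the grid. If $\nu_c>\gamma_c$ for some $c$, then $M_\nu$ becomes a multiple of $\prod_{i\in I_c(\gamma)}\lambda_i$, which vanishes on the grid by~\eqref{eq:lambda}. Since $Q$ vanishes on the grid, Lemma~\ref{lem:grid}(i) implies that $b_\nu=0$ for every $\nu\le\gamma$. In particular $b_\gamma=0$.
\end{proof}

\subsection{Choosing the simplex}\label{sub:finish}

\begin{proof}[Proof of Proposition~\ref{pro:nonvanishing}]
Write $P=\sum p_{\alpha,\beta}\,x^\alpha y^\beta$, where the sum is over all $\alpha,\beta\in\NN^r$ with $|\alpha|+|\beta|\le n-2r$. For $\eta\in\NN^r$ with $|\eta|\le n-2r$ we let
$$
\Phi(\eta)=\tfrac12\sum_{c=1}^rs_c(\eta)^2.
$$
Choose $(\alpha_0,\beta_0)$ so that
\begin{equation}\label{eq:max}
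\ord p_{\alpha,\beta}+\Phi(\alpha+\beta)\quad\text{is maximum at }(\alpha,\beta)=(\alpha_0,\beta_0).
\end{equation}
Since $P\ne0$ we have $p_{\alpha_0,\beta_0}\ne0$. Let $\gamma=\alpha_0+\beta_0$, $\sigma=\sigma(\gamma)$ and $z=z_\sigma$. We will find the required simplex $\tau$ among those that have one vertex in each gap of $\gamma$.

\medskip
\noindent{\sc Step 1}.\enspace{\em The polynomial
$$
\widetilde P(u,v):=\frac{P(z*u,\,z*v)}{p_{\alpha_0,\beta_0}\,z^\gamma}
$$
is bounded. Its limit is $\sum_{\beta\le\gamma}a_\beta\,u^{\gamma-\beta}v^\beta$ for some real numbers $a_\beta$ with $a_{\beta_0}=1$.}
\medskip

Fix $(\alpha,\beta)$, and let $\eta=\alpha+\beta$. Write $s_c=s_c(\gamma)$ and $s'_c=s_c(\eta)$. By~\eqref{eq:ordz},
$$
\ord z^\eta=\sum_{j=1}^r\eta_j(s_j+\cdots+s_r)=\sum_{c=1}^rs_c\,(\eta_1+\cdots+\eta_c)=\sum_{c=1}^rs_c\,(s'_c-2c).
$$
The same formula holds for $\gamma$, with $s_c$ in place of $s'_c$. Therefore
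$$
\ord z^\eta-\ord z^\gamma=\sum_{c=1}^rs_c(s'_c-s_c)=\Phi(\eta)-\Phi(\gamma)-\tfrac12\sum_{c=1}^r(s'_c-s_c)^2.
$$
The coefficient of $u^\alpha v^\beta$ in $\widetilde P$ is $p_{\alpha,\beta}\,z^\eta/(p_{\alpha_0,\beta_0}\,z^\gamma)$. By the last equation and~\eqref{eq:max}, its order is at most $-\frac12\sum_c(s'_c-s_c)^2$. So this coefficient is bounded, and its limit is zero unless $s'_c=s_c$ for all $c$, that is, unless $\alpha+\beta=\gamma$. Finally, the coefficient of $u^{\alpha_0}v^{\beta_0}$ is $1$.

\medskip
\noindent{\sc Step 2}.\enspace{\em The polynomial
$$
Q(x):=\frac{P(z,x)\,P(x,z)}{(p_{\alpha_0,\beta_0}\,z^\gamma)^2}
$$
is nonzero at some point of the grid of $I_1(\gamma),\ldots,I_r(\gamma)$.}
\medskip

Let $\mathbf 1=(1,\ldots,1)$. Then $Q(z*u)=\widetilde P(\mathbf 1,u)\,\widetilde P(u,\mathbf 1)$. By Step 1 this polynomial is bounded, and its limit is
$$
\Big(\sum_{\beta\le\gamma}a_\beta\,u^{\beta}\Big)\Big(\sum_{\beta\le\gamma}a_\beta\,u^{\gamma-\beta}\Big).
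$$
The coefficient of $u^\gamma$ in this product is $\sum_\beta a_\beta^2$, which is at least $a_{\beta_0}^2=1$. Hence Lemma~\ref{lem:limit} implies that $Q$ does not vanish on the whole grid.

\medskip
By Step 2 there is a simplex $\tau$, with one vertex in each gap of $\gamma$, such that $Q(z_\tau)\ne0$. This simplex interlaces $\sigma$, and $P(z_\sigma,z_\tau)\,P(z_\tau,z_\sigma)\ne0$.
\end{proof}

This completes the proofs of Theorem~\ref{thm:page}, Theorem~\ref{thm:main} and Corollary~\ref{cor:two}.

\section{Concluding remarks}\label{sec:concluding}

The first nontrivial case of the Page Inequality is $q=r$. Call a simplex {\em internal} if it does not contain two neighbours on the circle. Then $w_r(\sigma)$ is $1$ if $\sigma$ is internal, and $0$ otherwise. So any $m$ internal simplices span at least $m-\binom{n-d-2}{d}$ interlacing pairs. For $d=1$ this says that at most $n-3$ diagonals of a convex $n$-gon can be pairwise noncrossing, and in general it recovers the bound of Oppermann and Thomas~\cite{OT}. The larger values of $q$ are what make the inequality sharp for pages that have many crossings.

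Conjecture~\ref{con:hns} remains open for $d\ge2$, even for geodesic drawings. Both of our propositions use that the simplices whose boundaries are linked with $\partial\sigma$ form a grid, and this is a feature of the cyclic polytope. For $d=1$ there is essentially one way to place the vertices on the spine, but for $d\ge 2$ there are many embeddings of $K_n^{d-1}$ in $S^{2d-1}$. A natural next step is to decide whether Theorem~\ref{thm:main} still gives a lower bound when $C$ is replaced by another neighborly $2d$-polytope, or when the embedding in the spine is arbitrary. For $d=2$ the latter is a question about the linked pairs of triangles in a spatial embedding of $K_n$.

\end{document}
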